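# Limits of the 'universality' of the Ablowitz-Ladik hierarchy.

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vekslerchik showed that solutions of the Ablowitz-Ladik hierarchy (ALH) generate solutions of many integrable equations, and suggested that every known integrable model might be 'embedded' into it. We disprove this hypothesis and find exactly where the embedding stops in the Drinfeld-Sokolov family. An affine Toda or modified KdV equation can be embedded if and only if it has type $A_1^{(1)}$. For every other type, a general solution is algebraically independent of all solutions of the ALH, scalar or matrix of any size. This covers the Boussinesq and Tzitzeica equations and the 2D Toda lattices of period at least three. For the scalar ALH the same holds for the fully anisotropic Landau-Lifshitz equation. No form is assumed for the embedding: it may involve reductions, quadratures, Bäcklund transformations and changes of the independent variables.

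## 1 Introduction

Vekslerchik [1] collected many cases in which solutions of a few equations of the ALH [2] produce solutions of another model. His list includes the 2D Toda lattice (2DTL), the Davey-Stewartson, Kadomtsev-Petviashvili (KP) and AKNS equations, and several spin models. He put forward the hypothesis that all known integrable models can be 'embedded' in this way. He also asked what restrictions the embedding imposes on solutions of the 2DTL and KP equations.

Later work extended the list to whole hierarchies [3], identified the ALH as a reduction of Toda hierarchies [4, 5, 6], and treated its matrix version [7]. A (2+1)-dimensional model has more free data than the ALH, so only part of its solutions can be reached. For (1+1)-dimensional models this count gives no obstruction, and there the hypothesis is a real question.

The closest negative results that we know concern Bäcklund transformations between scalar evolution equations. Igonin [8] proved that none connects $u_t=u_{xxx}$ with the KdV or the nonsingular Krichever-Novikov equation. Igonin and Manno [9] proved that none connects the latter two. Their method compares Lie algebras computed for each equation, and it needs finite-dimensional fibres on both sides. An embedding is a much looser relation. It may use an unknown reduction of the ALH and several solutions at once, and it may forget infinitely many parameters.

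We prove a statement that covers all these possibilities: for the models in the abstract there is *no algebraic relation at all* between a general solution and solutions of the ALH. Two examples show where the difficulty lies.

*Toy example 1.* The linearized first two flows of the ALH give $q_t=iq_{xx}$ and $r_t=-ir_{xx}$. Then $u=q+r$ is an arbitrary local solution of $u_{tt}+u_{xxxx}=0$, the linear Boussinesq equation. So the dispersion law does not separate the Boussinesq equation from the ALH.

*Toy example 2.* The operator $x+2t\partial_x$ is a symmetry of $\psi_t=\psi_{xx}$ and acts on $e^{zx+z^2t}$ as $\partial/\partial z$. So a linear equation need not determine its spectral parameter. For a soliton equation, $\partial/\partial z$ brings in the primitives of infinitely many conserved densities, and a finite construction cannot supply them all. This will allow us to compare the spectral parameters of two Lax pairs.

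We linearize by Kähler differentials, following Johnson [10], and discard finite-dimensional pieces, much as Cassidy and Singer do [11]. Section 2 describes the ALH and section 3 states the theorem. Section 4 shows that any algebraic relation forces a relation between the Lax pairs. Section 5 applies this to the individual models.

## 2 Ablowitz-Ladik hierarchy.

All functions belong to a field $\mathcal U$ with commuting derivations $\partial_x,\partial_t$ and field of constants $\mathbb C$, for instance a field of meromorphic functions. Put

$$U_n=\begin{pmatrix}\lambda&r_n\\ q_n&\lambda^{-1}\end{pmatrix},\qquad n\in\mathbb Z, \tag{2.1}$$

where the diagonal blocks have sizes $N_1,N_2$, and $N=N_1+N_2$. The scalar ALH of [1] has $N_1=N_2=1$. We do not assume that $U_n$ is invertible. The recursions

$$\xi_{n+1}=\lambda(r_n+\lambda\xi_n)(1+\lambda q_n\xi_n)^{-1},\qquad \eta_n=\lambda(1+\lambda\eta_{n+1}r_n)^{-1}(q_n+\lambda\eta_{n+1}) \tag{2.2}$$

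define odd power series in $\lambda$ whose coefficients are polynomials in the $q$'s and $r$'s. The projector

$$\Pi_n=\begin{pmatrix}\xi_n\\1\end{pmatrix}(1+\eta_n\xi_n)^{-1}(\eta_n,\ 1)=\begin{pmatrix}0&\lambda r_{n-1}\\ \lambda q_n&1\end{pmatrix}+O(\lambda^2) \tag{2.3}$$

satisfies $\Pi_{n+1}U_n=U_n\Pi_n$. Exchanging the two blocks and replacing $\lambda$ by $1/\lambda$ gives a second such projector, $\bar\Pi_n=\mathrm{diag}(1,0)+O(1/\lambda)$.

Choose one-forms $\theta=\theta^xdx+\theta^tdt$ and $\bar\theta=\bar\theta^xdx+\bar\theta^tdt$ with coefficients in $\mathbb C[\lambda^{-2}]$ and $\mathbb C[\lambda^{2}]$ respectively. There is a unique Laurent polynomial $V_n=V_n^xdx+V_n^tdt$ such that

$$\begin{aligned}R_n&:=V_n-\theta\,\Pi_n=\mathrm{diag}(*,0)+O(\lambda),\\ \bar R_n&:=V_n-\bar\theta\,\bar\Pi_n=\mathrm{diag}(0,*)+O(1/\lambda),\end{aligned} \tag{2.4}$$

where $*$ is independent of $\lambda$. A *solution of the ALH* is a solution of

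$$dU_n=V_{n+1}U_n-U_nV_n \tag{2.5}$$

for some choice of $\theta,\bar\theta$. The monomials $-i\lambda^{-2j}$ and $i\lambda^{2j}$ give the positive and negative flows of [1]. Thus $\partial_x$ and $\partial_t$ are arbitrary finite combinations of the flows.

We need the standard consequences

$$d\Pi_n=[V_n,\Pi_n],\qquad d\bar\Pi_n=[V_n,\bar\Pi_n],\qquad \partial_xV^t_n-\partial_tV^x_n=[V_n^x,V_n^t]. \tag{2.6}$$

Indeed, $X_n=d\Pi_n-[V_n,\Pi_n]$ satisfies $X_{n+1}U_n=U_nX_n$ and $X_n=\Pi_nX_n+X_n\Pi_n$. The lowest order in $\lambda$ then shows that $X_n=0$, and $\bar\Pi_n$ is treated in the same way. It follows that the curvature of $V_n$ equals that of $R_n$ and that of $\bar R_n$. It is a Laurent polynomial, so it vanishes by (2.4).

## 3 'Embedding' into the ALH.

### 3.1 The models.

Each model is the equation $\mathcal A_t-\mathcal B_x+[\mathcal A,\mathcal B]=0$ in a simple Lie algebra $\mathfrak g$ with invariant form $(\ ,\ )$.

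For the first two families we use the following facts from [12, 13]. An affine Dynkin diagram determines $\mathfrak g$ and a Coxeter automorphism of order $h$, with grading $\mathfrak g=\bigoplus_{j \bmod h}\mathfrak g_j$. One has $h=2$ for $A_1^{(1)}$ and $h\ge3$ otherwise. The algebra $\mathfrak g_0$ is abelian. Each node $i$ gives elements $e_i\in\mathfrak g_1$ and $f_i\in\mathfrak g_{-1}$ of $\mathfrak g_0$-weights $\pm\alpha_i$, with $[e_i,f_j]=\delta_{ij}\alpha_i^\vee$. The $\alpha_i$ are distinct and the $e_i$ generate $\mathfrak g$. We number the nodes so that $\alpha_0$ is an integer combination of the other $\alpha_i$, which form a basis of $\mathfrak g_0^*$.

Any sum $\sum c_ie_i$ or $\sum c_if_i$ with all $c_i\neq0$ is regular semisimple, and its centralizer meets $\mathfrak g_0$ trivially. Put $\Lambda=\sum e_i$, let $\mathfrak z$ be its centralizer, and let

$$\mathcal A=v+z\Lambda,\qquad v\in\mathfrak g_0 .$$

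**(M) Modified KdV equations.** Take $m\ge2$ and $0\ne\Lambda_m\in\mathfrak z\cap\mathfrak g_m$. Let $\mathcal B$ be the polynomial part of $z^mg\Lambda_mg^{-1}$, with $g$ as in (3.1) below. The equation is $v_t=\partial_x\mathcal B|_{z=0}$.

**(T) Affine Toda equations.** Put $v=\varphi_x$, $\bar\Lambda=-\sum e^{-\alpha_i(\varphi)}f_i$ and $\mathcal B=z^{-1}\bar\Lambda$. The equation is $\varphi_{xt}=\sum e^{-\alpha_i(\varphi)}\alpha_i^\vee$. Type $A_{n-1}^{(1)}$ is the $n$-periodic 2DTL, and type $A_2^{(2)}$ is the Tzitzeica equation.

**(L) Landau-Lifshitz equation** [14]. This is $S_t=S\times(S_{xx}+JS)$ with $S\cdot S=1$, where $J=\mathrm{diag}(J_1,J_2,J_3)$ has distinct entries. Here $\mathfrak g=(\mathbb C^3,\times)$ and

$$\mathcal A=w\circ S,\qquad \mathcal B=w\circ(S\times S_x)-\tilde w\circ S,$$

where $\circ$ is the componentwise product, $w_a=z(1-J_a/z^2)^{1/2}$ and $\tilde w=(w_2w_3,w_3w_1,w_1w_2)$. We write $v$ for the two stereographic coordinates of $S$. We put $\Lambda=(0,0,1)$ and $\mathfrak z=\mathbb C\Lambda$.

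A solution of (M) or (L) is *general* if the components of $v,v_x,v_{xx},\dots$ are algebraically independent over $\mathbb C$. For (T) we require this of the $e^{\alpha_i(\varphi)}$, $i\neq0$, together with the components of $\partial_x^s\varphi$ and $\partial_t^s\varphi$, $s\ge1$. These quantities, the *jets*, generate a differential field $k$. We put $k_0=\mathbb C(v,v_x,\dots)$, so that $k=k_0$ except in case (T).

The formal diagonalization of [12, 14] provides a series $g$ in $1/z$, with values in the adjoint group and coefficients in $k_0$, such that

$$\begin{aligned}A&:=g^{-1}\mathcal Ag-g^{-1}g_x=z\Lambda+\sum_{j\ge0}A_jz^{-j},\\ B&:=g^{-1}\mathcal Bg-g^{-1}g_t=B^+(z)+\sum_{j\ge0}B_jz^{-j}\end{aligned} \tag{3.1}$$

take values in $\mathfrak z$. In cases (M) and (L), $B^+$ is a polynomial of degree $m\geq2$ with constant coefficients, and $m=2$ for (L). In case (T), $B^+=0$. The terms $A_0,B_0$ occur only in case (L).

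### 3.2 The theorem.

We say that a model *can be embedded into the ALH* if some general solution lies in a differential field of finite transcendence degree over a differential field generated by finitely many entries of ALH solutions.

This allows rational and algebraic formulae and explicit dependence on $x,t$. It also allows the integration of any finite number of compatible systems of ordinary differential equations. In particular, quadratures, wave functions at fixed values of $\lambda$, and Darboux-Bäcklund transformations are permitted. The ALH solutions may obey any constraints.

**Theorem.**

*(a) For (M) and (T) with $h\ge3$, the jets of a general solution are algebraically independent over the field generated by all solutions of the ALH in $\mathcal U$, of all sizes and with all choices of flows.*

*(b) For (L), the jets of a general solution are algebraically independent over the field generated by all solutions of the scalar ALH in $\mathcal U$.*

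*(c) The models (M) and (T) with $h=2$ can be embedded into the scalar ALH.*

There are infinitely many jets, so (a) and (b) exclude an embedding. Section 5.5 shows that a change of the independent variables does not restore it. Part (c) is essentially contained in [1, 3], and we prove it only to complete the classification.

## 4 Linearized equations.

Let $K\subset\mathcal U$ be a finitely generated differential field containing $k$ and $x$. In case (L) we also include the exponentials of the primitives of $\beta(A_0dx+B_0dt)$, where $\beta$ runs over the roots of $\mathfrak z$. If these elements are missing from $\mathcal U$, we adjoin them by a Picard-Vessiot extension, which adds no constants.

The ring $\mathcal D=K[\partial_x,\partial_t]$ is Noetherian. Let $\Omega$ be the module of Kähler differentials of $K$ over $\mathbb C$, with differential $\delta$. It is a finitely generated $\mathcal D$-module, and $\delta$ commutes with $\partial_x,\partial_t$. Let $M\subset\Omega$ be the $K$-span of $\delta k$. The differentials of the jets form a basis of $M$.

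Let $Q$ be the skew field of fractions of $K[\partial_x]$. For a $\mathcal D$-module $Z$ put $Z_Q=Q\otimes_{K[\partial_x]}Z$. This is an exact functor to $Q[\partial_t]$-modules, and it kills exactly the $\partial_x$-torsion. Put $\mathcal N=\Omega_Q$.

Let $F=\mathbb C((1/z))$, let $\bar F$ be its algebraic closure, and let $\hat K$ be the field of Puiseux series in $1/z$ over $K$. Inside $\hat K$ form the fields $L=K\bar F$ and $L_0=k_0\bar F$. The elements of $\bar F$ are constants, and $K$ and $\bar F$ are linearly disjoint over $\mathbb C$.

'Degree' means degree in $z$. An operator on a finite-dimensional space over $L$ or $\hat K$ *has bounded orbits* if the iterates of each vector have coordinates of bounded degree. This property passes to subspaces and quotients.

### 4.1 The Ablowitz-Ladik hierarchy.

The first lemma is an algebraic form of the completeness of squared eigenfunctions. It holds for every solution, however special.

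**Lemma 1.** *Suppose that $K$ contains the entries of $q_n$, $r_{n-1}$ and of the coefficients of $V_n$. Give $\mathcal G=\mathfrak{gl}_N(K[\lambda^{\pm1}])$ the connection $\nabla=d-\mathrm{ad}\,V_n$. Then $\dim_Q\mathcal G_Q<\infty$, and there is a $\mathcal D$-linear map $\rho:\mathcal G\to\mathcal N$ whose image contains the entries of $\delta q_n$ and $\delta r_{n-1}$.*

*Proof.* The part of $\mathcal G$ involving only the powers $\lambda^j$ with $|j|\le s$ has dimension linear in $s$, and $\nabla_x$ increases $s$ by a bounded amount. Hence $\dim_Q\mathcal G_Q<\infty$.

We drop the index $n$ on matrices. A square matrix $\partial_x-C$ over $K((\lambda))[\partial_x]$ has a torsion cokernel, so it is invertible over the skew field of fractions. That skew field lies in $Q((\lambda))$. Hence $\nabla_x$ is bijective on $\mathfrak{gl}_N\otimes\mathcal N((\lambda))$, and likewise on $\mathfrak{gl}_N\otimes\mathcal N((1/\lambda))$.

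Let $Y$ and $\bar Y$ be the two values of $\nabla_x^{-1}\delta V^x$. Flatness gives $\nabla_x\delta V^t=\nabla_t\delta V^x$, so

$$\nabla Y=\nabla\bar Y=\delta V. \tag{4.1}$$

To find the shape of $Y$ we may adjoin all the $q$'s and $r$'s to $K$. The old $\mathcal N$ injects into the new one, and $Y$ is unchanged by uniqueness. Applying $\delta$ to $\nabla_x\Pi=0$ gives $\nabla_x\delta\Pi=[\delta V^x,\Pi]=\nabla_x[Y,\Pi]$. Therefore

$$\delta\Pi=[Y,\Pi]. \tag{4.2}$$

Let $\mathrm{pr}X=\Pi X\Pi+(1-\Pi)X(1-\Pi)$. This map commutes with $\nabla$ and kills $\delta\Pi$. By (4.2), $Y-\mathrm{pr}Y=[\delta\Pi,\Pi]=O(\lambda)$. By (2.4) and (4.1),

$$(\partial_x-\mathrm{ad}\,R^x)\,\mathrm{pr}Y=\mathrm{pr}\,\delta R^x=\mathrm{diag}(*,0)+O(\lambda).$$

The operator $\partial_x-\mathrm{ad}\,R^x|_{\lambda=0}$ is bijective on $\mathfrak{gl}_N\otimes\mathcal N$, so $\mathrm{pr}Y$ has no pole. Its constant term is block diagonal. The lower block of that term is killed by $\partial_x$, so it vanishes. Thus

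$$Y=\mathrm{diag}(*,0)+O(\lambda),\qquad\text{and symmetrically}\qquad \bar Y=\mathrm{diag}(0,*)+O(1/\lambda).$$

Define $\rho(X)$ as the constant term of $\mathrm{tr}\,X(Y-\bar Y)$. By (4.1), $\rho$ is $\mathcal D$-linear. No cancellation occurs in $Y-\bar Y$, so the image of $\rho$ contains all entries of all coefficients of $Y$. The terms of order $\lambda$ in (4.2) express $\delta q_n$ and $\delta r_{n-1}$ linearly through these entries. ∎

### 4.2 The models.

Give $W=L\otimes\mathfrak g$ the connection $\nabla=d-\mathrm{ad}(\mathcal A\,dx+\mathcal B\,dt)$. For a root $\beta$ of $\mathfrak z$ put

$$E_\beta=K((1/z))\,\psi_\beta\ \subset\ \hat E_\beta=\hat K\psi_\beta,\qquad d\psi_\beta=\beta(A\,dx+B\,dt)\,\psi_\beta .$$

Take a root vector $X_\beta$ and a nonzero $H\in\mathfrak z$. By (3.1), the maps

$$\chi_\beta(X)=(gX_\beta g^{-1},X)\,\psi_\beta,\qquad \chi_H(X)=(gHg^{-1},X)$$

from $W$ to $\hat E_\beta$ and to $\hat K$ commute with both derivations.

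**Lemma 2.** *The space $L_0\otimes\mathfrak g$ is irreducible under $\nabla_x$. The maps $\chi_\beta$ and $\chi_H$ are injective on $W$.*

*Proof.* In a chart of the Grassmannian, an invariant subspace is a matrix over $L_0=\bar F(v,v_x,\dots)$. This matrix satisfies a Riccati equation whose coefficients depend on $v$ but not on its derivatives. If the matrix depended on $\partial_x^sv$, with $s\geq0$ maximal, then only one side of the equation would depend on $\partial_x^{s+1}v$. So the subspace is constant, and it is invariant under $\mathrm{ad}\,\mathcal A(v)$ for all values of $v$. These elements generate $\bar F\otimes\mathfrak g$, so the subspace is an ideal. This proves irreducibility.

It follows that $\chi_\beta$ and $\chi_H$ are injective on $L_0\otimes\mathfrak g$. Let $X\in W$ lie in one of the kernels. After clearing denominators, $X=\sum c_iX_i$, where $X_i\in k_0\otimes\bar F\otimes\mathfrak g$ and the $c_i\in K$ are linearly independent over $k_0$. Since $g$ has coefficients in $k_0$, each $X_i$ lies in the kernel. Hence $X=0$. ∎

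The next lemma uses the classical squared-eigenfunction symmetries.

**Lemma 3.** *There is an injective $\mathcal D$-linear map $\sigma:M\to K\otimes F\otimes\mathfrak g\subset W$.*

*Proof.* In case (T), $M$ is generated by $\delta\varphi$ with the relations

$$\partial_x\partial_t(\nu,\delta\varphi)=([\bar\Lambda,[\Lambda,\nu]],\delta\varphi),\qquad \nu\in\mathfrak g_0 .$$

Since $\nabla_t\nabla_x\nu=[\bar\Lambda,[\Lambda,\nu]]$, we may set $\sigma(\nu,\delta\varphi)=\nu$.

The flows (M) and (L) are Hamiltonian, with Poisson operators $\mathcal P=\partial_x$ and $\mathcal P=S\times$ respectively [12, 14]. Write the linearized equation as $\delta v_t=\ell\,\delta v$. Invariance of the Poisson structure means that $\mathcal P_t=\ell\mathcal P+\mathcal P\ell^*$.

Let $X$ be a generic solution of $\nabla X=0$, and put $\Gamma=(X,\partial\mathcal A/\partial v)$. The identity $\nabla_t\delta\mathcal A=\nabla_x\delta\mathcal B$ gives $\partial_t(\Gamma\cdot\delta v)=\partial_x(X,\delta\mathcal B)$. So $(\Gamma_t+\ell^*\Gamma)\cdot\delta v$ is a total $x$-derivative for arbitrary $\delta v$, whence $\Gamma_t=-\ell^*\Gamma$. Therefore $\mathcal P\Gamma$ solves the linearized equation. Identifying $W$ with the linear forms in $X$, we obtain $\sigma$:

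$$\sigma(\nu,\delta v)=-z[\Lambda,\nu]\quad\text{for (M)},\qquad \sigma(\nu\cdot\delta S)=w\circ(\nu\times S)\quad\text{for (L)}.$$

In the second formula $\nu$ is tangent to the sphere.

Each $x$-derivative raises the top degree in $z$ by one and applies $-\mathrm{ad}\,\Lambda$, or $-\mathrm{ad}\,S$, to the top coefficient. All powers of these operators are injective on $\mathfrak g_0$, respectively on the tangent plane. In case (T) the $t$-derivatives act in the same way on the lowest coefficient, through $\mathrm{ad}\,\bar\Lambda$. So the highest jets in an element of $M$ cannot cancel under $\sigma$. ∎

In particular $M$ embeds in $E_\beta$, on which $\partial_x$ is bijective. Hence $M$ has no $\partial_x$-torsion, $M\subset M_Q\subset\mathcal N$, and $\chi_\beta\sigma$ extends to an injection $M_Q\to E_\beta$.

Fix a nonzero $H\in\mathfrak z$ and put $a_j=(H,A_j)$, $b_j=(H,B_j)$ for $j\ge1$. Then $\partial_ta_j=\partial_xb_j$. The following lemma adapts the Ostrowski-Kolchin argument on the independence of primitives [15].

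**Lemma 4.** *In cases (M) and (L), some $a_j\notin\partial_xK$. In case (T), some $b_j\notin\partial_tK$.*

*Proof.* *Step 1.* Varying (3.1) gives $\delta A=g^{-1}\delta\mathcal A\,g+[A,g^{-1}\delta g]-\partial_x(g^{-1}\delta g)$. So the variational derivative of $(H,A)$ is $\chi_H(\partial\mathcal A/\partial v)$.

Suppose that the variational derivatives of the $a_j$ span a finite-dimensional space over $\mathbb C$. Then $\chi_H(\partial\mathcal A/\partial v)$ has components in $L_0$. The preimage of $L_0$ in $L_0\otimes\mathfrak g$ is then a nonzero $\nabla_x$-invariant subspace. By Lemma 2, $\chi_H$ embeds all of $L_0\otimes\mathfrak g$ in $L_0$, which is absurd. So this span is infinite-dimensional.

*Step 2.* Let $(\partial_*,c_j)$ stand for $(\partial_x,a_j)$ in cases (M) and (L), and for $(\partial_t,b_j)$ in case (T). Suppose that $c_j=\partial_*y_j$ with $y_j\in K$ for all $j$. Let $K_*$ be the kernel of $\partial_*$ in $K$, and let $K_1=kK_*$. Both derivatives of each $y_j$ lie in $K_1$.

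The differentials of the $y_j$ over $K_1$ are therefore killed by $\partial_x$ and $\partial_t$. By the Noether property they span a finite-dimensional $K$-space. Horizontal vectors that are dependent over $K$ are dependent over $\mathbb C$, so their $\mathbb C$-span is finite-dimensional too.

By Step 1 we can choose a finite $\mathbb C$-linear combination, giving $y,a,b,c$ from $y_j,a_j,b_j,c_j$, with two properties. The element $y$ is algebraic over $K_1$, and $a$ has a nonzero variational derivative. Averaging over conjugates, we may take $y\in K_1$, still with $\partial_*y=c$.

The field $K_1$ is the field of fractions of $k\otimes_{k\cap K_*}K_*$, a ring with no nontrivial $\partial_*$-ideals. The denominators of $y$ form such an ideal, so $y$ lies in this ring. Taking its component along $1\in K_*$, we may assume that $y\in k$.

In cases (M) and (L) we now have $a\in\partial_xk_0$. Its variational derivative vanishes, a contradiction.

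*Step 3, case (T).* Here $\partial_ty=b$, and $b$ involves no $t$-derivatives of $\varphi$. Looking at the highest $t$-jet, we find that $y$ depends neither on these nor on the exponentials. So $y\in k_0$. The element $\kappa=a-\partial_xy\in k_0$ satisfies $\partial_t\kappa=0$, and it is not constant because $a$ has a nonzero variational derivative.

Then $X=\sigma(\delta\kappa)$ is a nonzero element of $k_0[z]\otimes\mathfrak g$ with $\nabla_tX=0$. By Lemma 2 the vectors $\nabla_x^sX$ contain a basis of $K(z)\otimes\mathfrak g$, and all of them are killed by $\nabla_t$. So for $\nu\in\mathfrak g_0$, the order of the pole of $\nabla_t^s\nu$ at $z=0$ is bounded independently of $s$. But for $\nu\neq0$ its lowest term is $z^{-s}(-\mathrm{ad}\,\bar\Lambda)^s\nu\ne0$. This is a contradiction. ∎

### 4.3 Rigidity of the spectral parameter.

We now exclude the behaviour seen in toy example 2. The computation is a variant of the calculus of formal symmetries [16]. Fix a root $\beta$. In cases (M) and (L), choose it so that $\beta(B^+)$ has degree $m$.

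**Lemma 5.** *If $Z$ is a $Q[\partial_t]$-module of finite dimension over $Q$, then $\mathrm{Hom}_{\mathcal D}(Z,E_\beta)$ has finite dimension over $F$.*

*Proof.* On $E=E_\beta$ the operator $\partial_x$ raises degrees by exactly one. So $E$ is a one-dimensional space over the skew field $\hat Q=K((\partial_x^{-1}))\supset Q$. It suffices to prove that every $\hat Q[\partial_t]$-endomorphism of $E$ is multiplication by an element of $F$. Indeed, any $s$ maps that are independent over $F$ then give a surjection $\hat Q\otimes_QZ\to E^s$, so $s\le\dim_QZ$.

Apply Lemma 4 with $H$ dual to $\beta$, and let $l\ge1$ be the first index with $c_l\notin\partial_*K$. We rescale the generator of $E$ to remove the terms of order zero, and then multiply it by $\exp(-\sum_{0<j<l}y_jz^{-j})$. The new generator $\psi$ satisfies $\psi_x=\mathsf a\psi$ and $\psi_t=\mathsf b\psi$, where

$$\begin{array}{lll}\text{(M), (L):}&\mathsf a=cz+a_lz^{-l}+\dots,&\mathsf b=c'z^m+\dots,\\ \text{(T):}&\mathsf a=cz+O(1/z),&\mathsf b=b_lz^{-l}+\dots,\end{array}$$

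and $c,c'$ are nonzero constants.

Let $T$ be an endomorphism. Put $T_0=T$, $T_{i+1}=T_iz-zT_i$ and $T_i\psi=\tau_i\psi$. By $\hat Q$-linearity, $T_i$ multiplies leading terms by the leading term of $\tau_i$. Hence $\deg\tau_{i+1}\le\deg\tau_i$. For $f\in K((1/z))$ we have

$$T_i(f\psi)=\sum_{j\geq0}\frac{\tau_{i+j}\,\partial_z^jf}{j!}\,\psi .$$

This is the binomial formula for powers of $z$, and it extends by linearity and continuity. Since $T_i$ commutes with both derivations,

$$\partial_x\tau_i=\sum_{j\ge1}\frac{\tau_{i+j}\,\partial_z^j\mathsf a}{j!},\qquad \partial_t\tau_i=\sum_{j\ge1}\frac{\tau_{i+j}\,\partial_z^j\mathsf b}{j!}. \tag{4.3}$$

Suppose that $T\notin F$. After subtracting an element of $F$ and multiplying by a power of $z$, we have $\tau_0=\kappa_0+O(1/z)$ with $\kappa_0\notin\mathbb C$.

*Case (T).* Let $\kappa_1$ be the coefficient of $z^0$ in $\tau_1$. Equations (4.3) give $\partial_t\kappa_0=0$ and $\partial_x\kappa_0=c\kappa_1$. So $\kappa_1\ne0$ and $\partial_t\kappa_1=0$. The coefficient of $z^{-l-1}$ in $\partial_t\tau_0$ is $-l\kappa_1b_l$. Hence $b_l\in\partial_tK$, contrary to the choice of $l$.

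*Cases (M) and (L).* The second equation in (4.3) gives $\deg\tau_{i+1}\le\deg\tau_i-(m-1)$, so $\deg\tau_i\le-i(m-1)$. The first equation then gives $\partial_x\kappa_0=0$, so $\partial_t\kappa_0\neq0$. It follows that $\tau_1=\kappa_1z^{1-m}+\dots$ with $\kappa_1\ne0$ and $\partial_x\kappa_1=0$.

Since $m\ge2$, the first equation in (4.3), taken modulo terms of degree less than $-m-l$, reads

$$\partial_x\tau_0\equiv c\tau_1-l\kappa_1a_lz^{-m-l},\qquad \partial_x\tau_i\equiv c\tau_{i+1}\quad(i\ge1).$$

Also $\tau_i\equiv0$ for large $i$. So every coefficient of $\tau_1$ down to $z^{-m-l}$ is killed by a power of $\partial_x$. Such a coefficient lies in $K_*[x]\subset\partial_xK$. The first congruence now gives $a_l\in\partial_xK$, again contrary to the choice of $l$. ∎

### 4.4 Comparison of the Lax pairs.

**Proposition.** *Suppose that the jets of a general solution are algebraically dependent over the field generated by a family of ALH solutions. Then, for a suitable $K$, there exist a member of the family, a site $n$, an element $\mu\in\bar F\setminus\mathbb C$ and a nonzero irreducible subconnection $\mathcal X\subset W$ such that $\mathcal X$ is isomorphic to a subquotient of*

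$$\mathcal G(\mu)=\big(\mathfrak{gl}_N(L),\ d-\mathrm{ad}\,V_n|_{\lambda=\mu}\big).$$

*Proof.* A relation involves finitely many entries. Choose $K$ so that Lemma 1 applies to each of them. The differential of a relation of minimal degree in the jets shows that a nonzero element of $M$ is a combination of the differentials of these entries. So, in $\mathcal N$,

$$M_Q\cap\sum\rho(\mathcal G)_Q\neq0, \tag{4.4}$$

where the sum is finite. This intersection has finite dimension over $Q$, so it contains a simple $Q[\partial_t]$-module $\Sigma$. By the Jordan-Hölder theorem, $\Sigma$ is a composition factor of one of the modules $\mathcal G_Q$.

Multiplication by $\lambda$ is an automorphism of $\mathcal G_Q$. It therefore preserves the socle filtration and the isotypic components of its layers. So there are $\lambda^{\pm1}$-invariant submodules $Z_2\subset Z_1\subset\mathcal G_Q$ such that $Z_1/Z_2$ is a nonzero direct sum of copies of $\Sigma$. Let $\pi:Z_1\to\Sigma$ be the projection onto one copy, and put

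$$f=\chi_\beta\,\sigma\,\pi:\ Z_1\to E_\beta .$$

By Lemma 5 the maps $f\circ\lambda^i$ are linearly dependent over $F$. Thus $\sum p_if(\lambda^iX)=0$ for all $X\in Z_1$, for some nonzero $p=\sum p_i\lambda^i\in F[\lambda]$.

Let $\mathcal G_1\subset\mathcal G$ be the preimage of $Z_1$. It is a finitely generated $K[\lambda^{\pm1}]$-module. The connection $I=L\cdot f(\mathcal G_1)\subset\hat E_\beta$ is a quotient of $(L\otimes_K\mathcal G_1)/p(\lambda)$. Factoring $p$ over $\bar F$, we see that each composition factor of $I$ is a subquotient of

$$(L\otimes_K\mathcal G_1)/(\lambda-\mu) \tag{4.5}$$

for some nonzero root $\mu$ of $p$.

Take a nonzero element of $\Sigma$ and clear denominators in $K[\partial_x]$. This gives a nonzero $\omega\in M\cap\pi(\mathcal G_1)$. Then $\chi_\beta\sigma(\omega)$ is a nonzero element of $I\cap\chi_\beta(W)$. Let $\mathcal X$ be an irreducible subconnection of $\chi_\beta^{-1}(I)$. Since $\chi_\beta$ is injective, $\mathcal X$ is a subquotient of (4.5) for some $\mu$.

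As $\mathcal X$ embeds in $\hat E_\beta$, the operator $\nabla_x$ has unbounded orbits on $\mathcal X$. If $\mu$ were in $\mathbb C$, the connection (4.5) would be defined over $K$ and would have bounded orbits. So $\mu\notin\mathbb C$, and then $\mu$ is transcendental over $K$. Thus $L$ is flat over $K[\lambda^{\pm1}]$ through $\lambda\mapsto\mu$, and (4.5) embeds in $\mathcal G(\mu)$. ∎

## 5 The ALH and other integrable models.

### 5.1 The Ablowitz-Ladik hierarchy and the Drinfeld-Sokolov equations.

Suppose that (a) fails, and take $\mathcal X$ and $\mu$ from the Proposition. If $\deg\mu=0$, then $\nabla_x$ does not raise degrees on $\mathcal G(\mu)$, whereas its orbits on $\mathcal X$ are unbounded. So $\deg\mu\neq0$. We treat $\deg\mu<0$; for $\deg\mu>0$ one uses $\bar\Pi,\bar\theta,\bar R$ instead.

Adjoin all the $q$'s and $r$'s of this solution to $K$. The series $\Pi_n(\mu)$ then converges in $\hat K$. By (2.6), $\hat K\otimes\mathcal G(\mu)$ is the direct sum of three subconnections, the eigenspaces of $\mathrm{ad}\,\Pi_n(\mu)$ with eigenvalues $\varepsilon=0,\pm1$. On the $\varepsilon$-eigenspace,

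$$\nabla_x+\varepsilon\,\theta^x(\mu)=\partial_x-\mathrm{ad}\,R^x_n(\mu),$$

and this operator has bounded orbits by (2.4).

Now let $\beta$ be *any* root. By Lemma 2, $\chi_\beta$ is nonzero on $\mathcal X$, so $\hat E_\beta$ is a quotient of $\hat K\otimes\mathcal X$. It is therefore a subquotient of one of the three eigenspaces. Hence, for some $\varepsilon$, the series $\beta(A)+\varepsilon\theta^x(\mu)$ has degree at most zero.

Since $\beta(A)=\beta(\Lambda)z+O(1)$ and $\beta(\Lambda)\ne0$, we must have $\varepsilon=\pm1$. So the numbers $\beta(\Lambda)$ take at most two values. These numbers are the nonzero eigenvalues of $\mathrm{ad}\,\Lambda$. The Coxeter automorphism multiplies $\Lambda$ by $e^{2\pi i/h}$, so they take at least $h$ values. Hence $h\le2$, which proves (a).

*For $h\ge3$, neither the modified KdV nor the affine Toda equations can be embedded into an ALH of any size.*

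### 5.2 The Ablowitz-Ladik hierarchy and the reductions of the KP equation.

The $n$-th reduction of the KP hierarchy consists of the Gelfand-Dickey flows

$$\mathcal L_t=[(\mathcal L^{m/n})_+,\mathcal L],\qquad \mathcal L=\partial_x^n+u_2\partial_x^{n-2}+\dots+u_n,\qquad m\ge2,\quad n\nmid m .$$

The case $n=3$, $m=2$ is the Boussinesq equation. Let $u$ be a general solution, meaning that its $x$-derivatives are algebraically independent.

In a Picard-Vessiot extension, take a basis of solutions of $\mathcal L\psi=0$, $\psi_t=(\mathcal L^{m/n})_+\psi$. Their Wronskians factor $\mathcal L$ into first-order operators. The coefficients $v$ of the factors solve (M) of type $A_{n-1}^{(1)}$; this is the Miura transformation [12].

The $n-1$ differentially independent functions $u_j$ are differential polynomials in the $n-1$ components of $v$. So $v$ is general, and $u$ lies in its field $k$. Since $h=n$, part (a) applies to $u$ for $n\ge3$. For $n=2$ one uses (c).

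*The $n$-th reduction of the KP hierarchy, like the $n$-periodic 2DTL, can be embedded into the ALH if and only if $n=2$.*

### 5.3 The Ablowitz-Ladik hierarchy and the Landau-Lifshitz equation.

Suppose that (b) fails, and take $\mathcal X$ and $\mu$ from the Proposition. By Lemma 2, $\hat K\otimes\mathcal X$ maps onto the three non-isomorphic connections $\hat E_\beta$, $\hat E_{-\beta}$ and $\hat K$. So $\mathcal X=W$. As $N=2$, it follows that $W$ is isomorphic to the traceless part of $\mathcal G(\mu)$.

Write $W=W(w)$ to show the dependence on the point $w\in\bar F^3$ of the spectral curve. Let $\gamma$ be an automorphism of $\bar F$ over $\mathbb C(\mu)$. It extends to $L$, acting trivially on $K$, and it preserves $\mathcal G(\mu)$. So $W(\gamma w)\cong W(w)$. We claim that $\gamma w$ differs from $w$ only by an even number of sign changes.

The orbits of $\nabla_x$ on $W(\gamma w)$ are unbounded, so $\gamma w$ has positive degree. An even number of sign changes acts on the Lax pair by a constant rotation. After such a change, $\gamma w=w(z')$ for some $z'\in\bar F$ of positive degree.

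We diagonalize both connections by (3.1) and compare their rank-one summands. This gives a sign and a nonzero $f\in\hat K$ such that

$$\beta(A)(z)\mp\beta(A)(z')=f_x/f,\qquad \beta(B)(z)\mp\beta(B)(z')=f_t/f .$$

The right-hand sides have degree at most zero. The first equation gives $z'=\pm z+O(1)$. Since $\beta(B)$ begins with $z^2$, the second equation forces the upper sign. With $H$ dual to $\beta$, the first equation becomes

$$\beta(\Lambda)(z-z')+\sum_{j\ge1}a_j\,(z^{-j}-z'^{-j})=f_x/f .$$

Suppose that $z'-z$ is nonzero, of degree $-s\le0$. Then $z^{-j}-z'^{-j}$ has constant coefficients and degree exactly $-j-1-s$. The coefficients of the negative powers in $f_x/f$ lie in $\partial_xK$, and so do the constants. Induction on $j$ shows that every $a_j\in\partial_xK$, contrary to Lemma 4. So $z'=z$, which proves the claim.

Hence $X=w_1^2+J_1$ and $Y=w_1w_2w_3$ are fixed by every $\gamma$, and so they belong to $\mathbb C(\mu)$. They are nonconstant and satisfy

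$$Y^2=(X-J_1)(X-J_2)(X-J_3).$$

An elliptic curve has no rational parametrization. This contradiction proves (b).

*The fully anisotropic Landau-Lifshitz equation cannot be embedded into the scalar ALH.*

### 5.4 The Ablowitz-Ladik hierarchy and the modified KdV and sine-Gordon equations.

Let $h=2$, so that $\mathfrak g=\mathfrak{sl}_2$. We use formal power series in $x,t$. A solution whose initial Taylor data are algebraically independent over $\mathbb Q(i)$ is general, because a differential field is linearly disjoint from new constants.

In case (M) take $\Lambda^2=1$ and $\Lambda_m=\Lambda$. Put

$$P=\tfrac12(1+g\Lambda g^{-1}),\qquad \theta=2(z\,dx+z^mdt),\qquad C=\mathcal A\,dx+\mathcal B\,dt+\theta/2 .$$

Then $dP=[C,P]$ and $C=\theta P+O(1)$. Choose a constant basis in which $P=\mathrm{diag}(0,1)+O(1/z)$.

Consider the scalar ALH with this $\theta$, with $z=\lambda^{-2}$ and $\bar\theta=0$. Conjugating $V_0$ and $\Pi_0$ by $\mathrm{diag}(\lambda^{-1},1)$ gives a polynomial $\tilde C$ in $z$ and a horizontal projector $\tilde P$, with $\tilde C=\theta\tilde P+O(1)$.

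At $x=t=0$ set $r_n=0$ for $n\ge0$ and $q_n=0$ for $n<0$. By (2.2), $\xi_0=\sum\lambda^{2j+1}r_{-1-j}$ and $\eta_0=\sum\lambda^{2j+1}q_j$. So the remaining data can be chosen to make $\tilde P$ and $P$ take the same value $P_0$ at the origin. The flows commute by (2.6), so these data define a formal solution.

Let $\Psi$ and $\tilde\Psi$ be the fundamental solutions for $C$ and $\tilde C$ that equal $1$ at the origin. Their Taylor coefficients are polynomials in $z$. The matrix $\Phi=\Psi\exp(-P_0\int\theta)$ satisfies $d\Phi=(C-\theta P)\Phi$, so it contains no positive powers of $z$. The same holds for $\tilde\Phi$. Hence $\Psi\tilde\Psi^{-1}=\Phi\tilde\Phi^{-1}$ is a gauge transformation independent of $z$.

Write $\tilde C^x=C_0+zC_1$. Gauge invariance gives

$$\mathrm{tr}\,(\partial_xC_1-[C_0,C_1])^2=\mathrm{tr}\,[v,\Lambda]^2=-4\,\mathrm{tr}\,v^2 .$$

So $v$ is algebraic over the field of the ALH solution.

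In case (T), use the first flows $\theta=-i\lambda^{-2}dx$ and $\bar\theta=i\lambda^2dt$. With $p_n=1-q_nr_n$ they give

$$\partial_xq_n=-ip_nq_{n+1},\qquad \partial_tq_n=-ip_nq_{n-1},$$

and they preserve the reduction $r_n=(-1)^nq_{-n}$. Putting $q_0=\sin u$, one obtains $u_{xt}=-\sin u\cos u$. Up to a scaling of $t$, this is (T) with $\alpha_1(\varphi)=2iu$.

The derivatives $\partial_x^sq_0$ and $\partial_t^sq_0$ depend triangularly on $q_s$ and $q_{-s}$. So algebraically independent initial values of the $q_n$ give a general solution. This proves (c).

*The equations of type $A_1^{(1)}$ can be embedded into the scalar ALH.*

### 5.5 Changes of the independent variables.

Let $x',t'\in\mathcal U$ satisfy $dx'\wedge dt'\ne0$. Suppose that the ALH solutions solve (2.5) in the variables $x',t'$. Let $K_{AL}$ be the field generated by finitely many of their entries under $\partial_{x'},\partial_{t'}$. Suppose that $x$, $t$ and $k$ lie in a $(\partial_{x'},\partial_{t'})$-field $K'$ of finite transcendence degree over $K_{AL}$. This includes hodograph and reciprocal transformations. We show that it is still impossible in cases (a) and (b).

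We may assume that $K'$ is finitely generated and contains $x',t'$, and we take $K\supset K'$. In $\mathcal N$ we have $\delta x=\delta t=0$. Define a derivation $K\to\mathcal N$ by

$$\delta'f=\delta f-f_{x'}\,\delta x'-f_{t'}\,\delta t' .$$

Its commutator with $\partial_{x'}$ or $\partial_{t'}$ has the form $f\mapsto f_{x'}\omega_1+f_{t'}\omega_2$ and vanishes on $x'$ and $t'$. So $\delta'$ commutes with $\partial_{x'}$ and $\partial_{t'}$.

The formulae for $\delta'x$ and $\delta't$ show that $\delta x'$ and $\delta t'$ lie in the $K$-span of $\delta'K'$. This span therefore contains $M$. Modulo the span of $\delta'K_{AL}$ it is a finite-dimensional $\mathcal D$-module, hence torsion. Thus $M\subset Q\cdot\delta'K_{AL}$.

The proof of Lemma 1 applies with $\delta'$ in place of $\delta$, acting on the $dx'$ and $dt'$ components of $V_n$. So (4.4) holds, and with it the conclusion of the Proposition. In section 5.1 the coefficient $\theta^x$ now lies in $K[\lambda^{-2}]$, but its constancy was not used there. Section 5.3 is unchanged.

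*The non-embedding statements persist under changes of the independent variables.*

## 6 Conclusion.

The hypothesis of [1] is false, and passing to matrices of any size does not repair it. Among the Drinfeld-Sokolov and affine Toda equations, exactly those of type $A_1^{(1)}$ can be embedded. The theorem also gives a restriction of the kind asked for in [1]. No solution of the 2DTL or KP equation obtained from the ALH, by any finite construction, is a general solution of a reduction of order $n\ge3$.

There are two separate obstructions. At each pole, the adjoint Lax connection of the ALH has only one pair of opposite nonzero exponents, while a Drinfeld-Sokolov connection has at least $h$ exponents. In addition, the spectral curve of the scalar ALH is rational, and this excludes the elliptic Landau-Lifshitz equation.

The theorem concerns general solutions and finite constructions. Special solutions of the excluded models, such as solitons, may still be expressed through the ALH. Limits and infinite combinations of flows are not covered, and part (b) is asserted only for the scalar hierarchy.
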